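\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\size}{\mathbf{size}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Variation-norm Hilbert transforms along vector fields]{A short proof of the single annulus estimates for variation-norm Hilbert transforms along vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo proved that for $r>2$ the truncated $r$-variation Hilbert transform along a planar Lipschitz vector field, restricted to one frequency annulus, is of weak type $(2,2)$ and bounded on $L^p$ for $2<p<\infty$. We give a short proof, which applies to every measurable vector field and needs no truncation. It consists of a covering lemma for single wave packets and a stopped form of L\'epingle's inequality on the line. Neither Carleson's theorem nor the Lacey--Li theorem is used.
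\end{abstract}

\maketitle

\section{Introduction}

The Hilbert transform along a measurable vector field $v:\R^2\to S^1$ is
\[
H_vf(x):=\mathrm{p.v.}\int_\R f(x-tv(x))\,\frac{dt}{t}.
\]
Stein asked whether a suitable truncation of $H_v$ is of weak type $(2,2)$ when $v$ is Lipschitz. The history is described in \cite{LL2,DPP}, and a positive answer was recently announced in \cite{OA}.

On a single frequency annulus no regularity is needed. Fix $\chi\in C_c^\infty(\R^2\setminus\{0\})$, and let $P_k$ be the Littlewood--Paley operator with multiplier $\chi(2^{-k}\xi)$. Lacey and Li \cite{LL1} showed that for every measurable $v$ the operator $H_v\circ P_k$ is of weak type $(2,2)$ and bounded on $L^p$ for $2<p<\infty$.

Guo \cite{Guo} studied the variation of the truncations of this operator. Fix $r>2$ and a smooth function $\psi_0$ supported in $[1/2,5/2]$ whose dilates $\psi_l:=\psi_0(2^{-l}\cdot)$ satisfy $\sum_{l\in\Z}\psi_l=\one_{(0,\infty)}$. Put
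\[
H_lf(x):=\int_\R f(x-tv(x))\check\psi_l(t)\,dt,
\]
\begin{equation}\label{defH}
H_v^*f(x):=\sup_{n;\ l_0<\dots<l_n}\Big(\sum_{i=1}^n\Big|\sum_{l_{i-1}<l\le l_i}H_lf(x)\Big|^r\Big)^{1/r}.
\end{equation}
The truncated operator $H^*_{v,\epsilon_0}$ is obtained by replacing $H_l$ by $0$ for $l<-\ln\epsilon_0$.

\begin{thm}[{\cite[Theorem 1.2]{Guo}}]\label{thmGuo}
Suppose that $v$ is Lipschitz and $\epsilon_0=1/\|v\|_{Lip}$. Then $H^*_{v,\epsilon_0}\circ P_k$ is of weak type $(2,2)$ and bounded on $L^p$ for $2<p<\infty$, uniformly in $k\in\Z$.
\end{thm}

We prove a stronger statement. Let $H^*f(x)$ be the supremum of $H_v^*f(x)$ over all constant unit vector fields $v$.

\begin{thm}\label{thmMain}
For every $r>2$ and $2<p<\infty$,
\[
\|H^*P_kf\|_{2,\infty}\lesssim\|f\|_2\qquad\text{and}\qquad\|H^*P_kf\|_p\lesssim\|f\|_p,
\]
with constants independent of $k\in\Z$.
\end{thm}

For every vector field $v$ and every $\epsilon_0$ we have $H^*_{v,\epsilon_0}f\le H_v^*f\le H^*f$ pointwise. Hence Theorem \ref{thmMain} implies Theorem \ref{thmGuo}, and shows that the Lipschitz hypothesis and the truncation can both be dropped. It also implies the theorem of Lacey and Li, since $|H_vP_kf|\le2\pi H^*P_kf$ for Schwartz $f$. We do not treat the estimates below $L^2$ that are stated in \cite{Guo} for fields depending on one variable.

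\medskip

The proof in \cite{Guo} follows \cite{LL1} and \cite{Ba}, from which it quotes the organisation of the tiles and several cases of the tree estimate. It passes to a discrete model sum, linearises the variation, and sorts the tiles by an $\ell^2$ size and by a density. The Lipschitz hypothesis serves to control the density on individual lines.

The proof below needs no model sum, linearisation or density, and it does not split trees into two types. For a given point and direction, we group the scales according to the size $\sigma$ of the largest nearby wave packet coefficient. Each group can be compared with a single direction, taken from a finite list that depends only on $f$ and $\sigma$. A Bessel inequality bounds the length of the list, and for a direction in the list the problem is one-dimensional. The only results we quote are classical inequalities on the line: those of Hardy--Littlewood, M.~Riesz and Littlewood--Paley, and L\'epingle's inequality for convolutions.

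The ideas have the following sources. Arguing pointwise outside exceptional sets is in the spirit of Carleson's original proof \cite{Ca}. Our model is the Walsh argument in Demeter's survey \cite[Section 4]{De}, where each point meets one tree for each value of the size. Arguments of this kind appear in \cite{DLTT} and, for directional operators, in \cite{DD}. The closest work in method is the recent preprint of Di Plinio \cite{DP} on the Carleson operator in UMD spaces. He shows that sizes of single tiles suffice in the Fourier setting, by freezing the multipliers of a model sum at the top frequency of a tree and using a phase space projection. Such projections go back to Muscalu, Tao and Thiele \cite{MTT}; see also \cite{FST}. The function $h$ in Section \ref{secTree} is a simple version of one. The almost orthogonality argument in Section \ref{secOrg} is a single tile form of that of Lacey and Thiele \cite{LT}. Our contribution is to carry out this scheme in the plane, for the variation norm, and directly on the operator.

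\medskip

\noindent{\bf Organisation of paper:} Section \ref{secRed} normalises the problem. Section \ref{secKey} states two lemmas and deduces Theorem \ref{thmMain} from them. The lemmas are proved in Sections \ref{secOrg} and \ref{secTree}.

\medskip

\noindent{\bf Notations:} Implicit constants depend only on $r$, $\psi_0$, $\chi$ and the Lebesgue exponents. We use $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}\,dx$, and $m(D)$ denotes the operator with multiplier $m$. We put $v_\theta=(\cos\theta,\sin\theta)$ and $v_\theta^\perp=(-\sin\theta,\cos\theta)$.

\section{Some reductions}\label{secRed}

For a sequence $(b_j)$ and an interval $J$ of integers, let
\[
V(b_j:j\in J):=\sup\Big(\sum_i\Big|\sum_{j\in J_i}b_j\Big|^r\Big)^{1/r},
\]
where the supremum is over finite families of disjoint finite intervals $J_i\subset J$. This is a seminorm in $b$, it increases with $J$, and it is at most $\sum_{j\in J}|b_j|$. By Minkowski's inequality it is subadditive when $J$ is partitioned into intervals.

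The operator $H^*$ commutes with dilations by powers of $2$. We may therefore fix $k$ so that the multiplier of $P_k$ is supported in $\{c\le|\xi|\le1\}$, where $c>0$ depends only on $\chi$. Fix $f\in L^p(\R^2)$ with $2\le p<\infty$, and write
\[
F:=P_kf=K*f.
\]
The kernel $K$ is a Schwartz function, so $F$ is smooth and all its derivatives are bounded. Put
\[
Q_j^\theta F(x):=\int_\R F(x-2^jsv_\theta)\check\psi_0(s)\,ds.
\]
This is $H_{-j}F(x)$ for the constant field $v_\theta$. The multiplier of $Q_j^\theta$ is $\psi_0(2^jv_\theta\cdot\xi)$, so $Q_j^\theta F=0$ for $j<0$. Splitting the circle into four arcs, we see that it suffices to estimate
\begin{equation}\label{goal}
\sup_{\theta\in\Theta}V\big(Q_j^\theta F(x):j\ge0\big),
\end{equation}
where $\Theta$ is a fixed interval of length $\pi/2$.

We next record the one-dimensional input. The function $\phi(\xi):=1-\sum_{l\ge1}\psi_l(|\xi|)$ is smooth and supported in $[-5/2,5/2]$. On $\R$, define
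\[
Q_j:=\psi_0(2^jD),\qquad S_j:=\phi(2^jD),\qquad\Delta_j:=S_j-S_{j+1}=\psi_0(2^j|D|).
\]
L\'epingle's inequality for convolutions states that, for $r>2$ and $1<q<\infty$, the $r$-variation of the sequence $(S_jh)_{j\in\Z}$ has $L^q(\R)$ norm $\lesssim\|h\|_q$. See \cite[Theorem 1.1 and Lemma 2.1]{JSW}. The kernels there have compact support, but $\check\phi$ differs from a smooth compactly supported kernel by a Schwartz function of mean zero, whose contribution is bounded by a Littlewood--Paley square function. Since $Q_j=\Delta_j\one_{(0,\infty)}(D)$, the theorem of M.~Riesz gives
\begin{equation}\label{lep}
\|V(Q_jh:j\in\Z)\|_{L^q(\R)}\lesssim\|h\|_{L^q(\R)},\qquad1<q<\infty.
\end{equation}

\section{Key definitions and lemmas}\label{secKey}

\begin{defi}
A \emph{tile} is a triple $T=(x_T,\theta_T,j_T)$ with $x_T\in\R^2$, $\theta_T\in\Theta$ and $j_T\ge0$ an integer. Its norm and its unit ball are
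\[
|y|_T:=2^{-j_T}|y|+|y\cdot v_{\theta_T}^\perp|,\qquad R_T:=\{y:|y-x_T|_T\le1\}.
\]
Let $L:=10/c$. We write $T'\prec T$ if
\[
j_{T'}\le j_T,\qquad|\theta_{T'}-\theta_T|\le2L\,2^{-j_{T'}},\qquad R_{T'}\cap R_T\ne\emptyset.
\]
\end{defi}

Note that $|R_T|\sim2^{j_T}$. The first two conditions in the definition of $T'\prec T$ imply
\begin{equation}\label{norms}
|y|_T\le(1+2L)|y|_{T'}\qquad(y\in\R^2).
\end{equation}
So $T'\prec T$ implies $|x_{T'}-x_T|_T\le2+2L$. In particular $x_{T'}$ then lies in the rectangle $R_T^*$ centred at $x_T$ that has length $(4+4L)2^{j_T}$ in the direction $v_{\theta_T}$ and width $4+4L$.

\begin{defi}
Let $\mathcal W$ be the set of continuous functions $\eta:\R\to\mathbb C$ such that $|\eta(s)|\le(1+|s|)^{-6}$ and $\hat\eta$ is supported in $[-3,3]$. Put
\[
a_j^\theta F(x):=\sup_{\eta\in\mathcal W}\Big|\int_\R F(x-2^jsv_\theta)\eta(s)\,ds\Big|,
\]
\[
\size(x,\theta,j):=\max\big\{a_j^\theta F(x),\ a_j^\theta\partial_1F(x),\ a_j^\theta\partial_2F(x)\big\}.
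\]
\end{defi}

The functions $\check\psi_0(s)$ and $s\check\psi_0(s)$ are constant multiples of elements of $\mathcal W$. Differentiating under the integral sign, we obtain
\begin{equation}\label{Qsize}
|Q_j^\theta F(x)|\lesssim a_j^\theta F(x),\qquad|\partial_\theta Q_j^\theta F(x)|\lesssim2^j\,\size(x,\theta,j).
\end{equation}

\begin{lem}[Organisational lemma]\label{lemOrg}
There is a constant $c_0>0$, depending only on $\chi$, with the following property. For each $\sigma>0$ there is a finite set $\mathcal T_\sigma$ of tiles such that every tile $T'$ with $\size(T')>\sigma$ satisfies $T'\prec T$ for some $T\in\mathcal T_\sigma$, and
\[
\sum_{T\in\mathcal T_\sigma}2^{j_T}\lesssim N_\sigma:=\sigma^{-2}\int_{\{|f|>c_0\sigma\}}|f|^2.
\]
\end{lem}

\begin{lem}[Tree lemma]\label{lemTree}
Let $T=(x_T,\theta,m)$ be a tile and let $\sigma>0$. Define
\[
J(x):=\{0\le j\le m:\ a_i^\theta F(x)\le\sigma\text{ for all }i\ge j\},\qquad W_{T,\sigma}(x):=V\big(Q_j^\theta F(x):j\in J(x)\big).
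\]
Then for $1<q<\infty$,
\[
\int_{R_T^*}W_{T,\sigma}^q\lesssim\sigma^q2^m.
\]
\end{lem}

The functions $a_i^\theta F$ and \eqref{goal} are suprema of continuous functions, so all the functions we integrate are Borel measurable.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $\sigma$ range over $2^\Z$, and put
\[
U_\sigma:=\max_{T\in\mathcal T_\sigma}(\sigma+W_{T,2\sigma})\one_{R_T^*},\qquad U:=\sum_\sigma U_\sigma,
\]
with $U_\sigma=0$ if $\mathcal T_\sigma$ is empty. The two lemmas give
\begin{equation}\label{Ubounds}
|\{U_\sigma\ne0\}|\lesssim N_\sigma,\qquad\int U_\sigma^q\lesssim\sigma^qN_\sigma\quad(1<q<\infty).
\end{equation}

\smallskip
\noindent{\bf The pointwise bound.} We claim that \eqref{goal} is $\lesssim U(x)$. Fix $x$ and $\theta\in\Theta$, and for $j\ge0$ let
\[
A_j:=\sup\{\size(x,\theta',i):\ i\ge j,\ \theta'\in\Theta,\ |\theta'-\theta|\le2^{-j}\}.
\]
This sequence is bounded and non-increasing, and $|Q_j^\theta F(x)|\lesssim A_j$ by \eqref{Qsize}. The sets
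\[
J_\sigma:=\{j\ge0:\ \sigma<A_j\le2\sigma\}
\]
are therefore disjoint intervals, and they cover all $j$ with $Q_j^\theta F(x)\ne0$. Each of them is finite by Lemma \ref{lemOrg}. By subadditivity it suffices to show that
\begin{equation}\label{onelevel}
V\big(Q_j^\theta F(x):j\in J_\sigma\big)\lesssim U_\sigma(x).
\end{equation}

Suppose that $J_\sigma$ is nonempty, and let $j_0$ be its largest element. There is a tile $(x,\theta',i)$ of size greater than $\sigma$ with $i\ge j_0$ and $|\theta'-\theta|\le2^{-j_0}$. Choose $T\in\mathcal T_\sigma$ with $(x,\theta',i)\prec T$. If $d$ is the least integer with $2^d\ge2L+1$, then
\[
x\in R_T^*,\qquad j_T\ge j_0,\qquad|\theta-\theta_T|\le2^{d-j_0}.
\]
The at most $d$ scales $j\in J_\sigma$ with $j>j_0-d$ contribute $O(\sigma)$ to \eqref{onelevel}.

For every other $j\in J_\sigma$ we have $|\theta-\theta_T|\le2^{-j}$. Since $A_j\le2\sigma$, it follows that $\size(x,\theta'',i')\le2\sigma$ for all $\theta''$ between $\theta$ and $\theta_T$ and all $i'\ge j$. This has two consequences. First, $j$ is one of the scales that occur in $W_{T,2\sigma}(x)$. Second, by \eqref{Qsize},
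\[
|Q_j^\theta F(x)-Q_j^{\theta_T}F(x)|\lesssim2^j|\theta-\theta_T|\,\sigma\lesssim2^{j-j_0}\sigma.
\]
These errors sum to $O(\sigma)$. Hence the left side of \eqref{onelevel} is at most $W_{T,2\sigma}(x)+O(\sigma)$, which proves the claim.

\smallskip
\noindent{\bf Summing over $\sigma$.} Let $\lambda>0$, and note that $\sum_{\sigma<\lambda}\sqrt{\sigma\lambda}\le4\lambda$. If $U(x)>4\lambda$, then either $U_\sigma(x)\ne0$ for some $\sigma\ge\lambda$, or $U_\sigma(x)>\sqrt{\sigma\lambda}$ for some $\sigma<\lambda$. By \eqref{Ubounds} with $q=4p$ and Chebyshev's inequality,
\[
|\{U>4\lambda\}|\lesssim\sum_\sigma\min(1,\sigma/\lambda)^{2p}N_\sigma.
\]
If $p=2$, then $N_\sigma\le\sigma^{-2}\|f\|_2^2$, and the sum is $\lesssim\lambda^{-2}\|f\|_2^2$. If $p>2$, we integrate against $\lambda^{p-1}\,d\lambda$ and obtain
\[
\|U\|_p^p\lesssim\sum_\sigma\sigma^pN_\sigma=\int|f(x)|^2\sum_{\sigma<|f(x)|/c_0}\sigma^{p-2}\,dx\lesssim\|f\|_p^p.\qedhere
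\]
\end{proof}

\begin{rem}
The direction $\theta$ enters the pointwise bound only through the choice of $T\in\mathcal T_\sigma$. For this reason no hypothesis on the vector field is needed.
\end{rem}

\section{The organisational lemma}\label{secOrg}

\noindent{\bf Wave packets.} Let $T=(x,\theta,j)$ be a tile with $\size(T)>\sigma$. For some $K'\in\{K,\partial_1K,\partial_2K\}$ and some $\eta\in\mathcal W$, the function
\[
\varphi_T(y):=\int_\R K'(x-y-2^jsv_\theta)\eta(s)\,ds
\]
satisfies $|\int f\varphi_T|>\sigma$. Its Fourier transform is $e^{-ix\cdot\xi}\widehat{K'}(-\xi)\hat\eta(-2^jv_\theta\cdot\xi)$, so
\begin{equation}\label{spectrum}
\operatorname{supp}\hat\varphi_T\subset\{\xi:\ |\xi|\ge c,\ |v_\theta\cdot\xi|\le3\cdot2^{-j}\}.
\end{equation}
Put $\rho_T(y):=(1+|y-x|_T)^{-3}$, so that $\int\rho_T\sim|R_T|\sim2^j$. With $w=x-y-2^jsv_\theta$ we have $1+|y-x|_T\le(1+2|w|)(1+|s|)$. As $s$ varies, $w$ moves along a line with speed $2^j$. Therefore
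\begin{equation}\label{decay}
|\varphi_T(y)|\le\rho_T(y)^2\int_\R(1+2|w|)^6|K'(w)|\,ds\lesssim2^{-j}\rho_T(y)^2.
\end{equation}
In particular $\|\varphi_T\|_1\lesssim1$ and $\|\varphi_T\|_2\lesssim2^{-j/2}$. Choose $c_0$ so that $c_0\|\varphi_T\|_1\le1/2$ for all such packets, and put $f_\sigma:=f\one_{\{|f|>c_0\sigma\}}\in L^2$. After multiplying $\eta$ by a unimodular constant, we have
\begin{equation}\label{large}
\int f_\sigma\varphi_T>\sigma/2.
\end{equation}
By the Cauchy--Schwarz inequality, $2^j\lesssim N_\sigma$. So the scales of the tiles of size greater than $\sigma$ are bounded above.

\medskip
\noindent{\bf The selection.} Suppose that $T_1,\dots,T_{n-1}$ have been chosen. Among the tiles $T$ of size greater than $\sigma$ for which $T\prec T_m$ fails for all $m<n$, let $T_n$ be one with $j_T$ maximal. Stop if there is no such tile. We abbreviate the subscript $T_n$ to $n$, and note that $j_1\ge j_2\ge\cdots$.

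We shall prove that, for every initial segment of the sequence,
\begin{equation}\label{bessel}
\Big\|\sum_{n\le M}2^{j_n}\varphi_n\Big\|_2^2\lesssim B:=\sum_{n\le M}2^{j_n}.
\end{equation}
Together with \eqref{large} this gives $\sigma B\lesssim\|f_\sigma\|_2B^{1/2}$, that is, $B\lesssim N_\sigma$. Since $B\ge M$, the selection stops, and the chosen tiles form the required set $\mathcal T_\sigma$.

\medskip
\noindent{\bf Proof of \eqref{bessel}.} Fix $m$, and let $\Lambda$ be the set of $n\in[m,M]$ with $\langle\varphi_m,\varphi_n\rangle\ne0$. For $n\in\Lambda$ the supports \eqref{spectrum} of $\hat\varphi_m$ and $\hat\varphi_n$ share a point $\xi$, and
\[
c\,|\sin(\theta_m-\theta_n)|\le|v_{\theta_m}\cdot\xi|+|v_{\theta_n}\cdot\xi|\le6\cdot2^{-j_n}.
\]
As $\Theta$ has length $\pi/2$, this gives $|\theta_m-\theta_n|\le L2^{-j_n}$.

If $n<n'$ both lie in $\Lambda$, then $j_{n'}\le j_n$ and $|\theta_n-\theta_{n'}|\le2L2^{-j_{n'}}$, but $T_{n'}\prec T_n$ fails. Hence \emph{the sets $R_n$, $n\in\Lambda$, are pairwise disjoint.}

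Let $n\in\Lambda$. By \eqref{norms} we have $|\cdot|_m\lesssim|\cdot|_n$. So for $y\in\R^2$ and $y'\in R_n$,
\[
1+|y'-x_m|_m\lesssim(1+|y-x_m|_m)(1+|y-x_n|_n),
\]
which means that $\rho_m(y)\rho_n(y)\lesssim\rho_m(y')$. By \eqref{decay},
\[
2^{j_m+j_n}|\langle\varphi_m,\varphi_n\rangle|\lesssim\int\rho_m\rho_n^2\lesssim|R_n|\inf_{R_n}\rho_m\le\int_{R_n}\rho_m.
\]
By disjointness, the sum of these terms over $n\in\Lambda$ is $\lesssim\int\rho_m\lesssim2^{j_m}$. Summing over $m$ gives \eqref{bessel}, and Lemma \ref{lemOrg} is proved.\qed

\section{The tree lemma}\label{secTree}

Fix a line $t\mapsto x_0+tv_\theta$ that meets $R_T^*$. It does so for $t$ in an interval $I$ of length $(4+4L)2^m$. Let $g(t):=F(x_0+tv_\theta)$, and write $a_j(t)$, $J(t)$ and $W(t)$ for the values of $a_j^\theta F$, $J$ and $W_{T,\sigma}$ at $x_0+tv_\theta$. The restriction of $Q_j^\theta F$ to the line is $Q_jg$. By Fubini's theorem it suffices to prove
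\begin{equation}\label{oneD}
\|W\|_{L^q(I)}\lesssim\sigma|I|^{1/q}.
\end{equation}
We shall replace $g$ by a function $h$ with $\|h\|_q\lesssim\sigma|I|^{1/q}$, and then apply \eqref{lep} to $h$.

\medskip
\noindent{\bf The good sets.} The function $W$ vanishes on $I$ outside $I_0:=\{t\in I:J(t)\ne\emptyset\}$, so we may assume that $I_0$ is nonempty. For $t\in I_0$ write $J(t)=\{n(t),\dots,m\}$. Define
\[
\tau(u):=\inf_{t\in I_0}\big(2^{n(t)}+|t-u|\big),\qquad G_j:=\{u\in\R:\tau(u)<2^j\}.
\]
The function $\tau$ is $1$-Lipschitz and satisfies $\tau\ge\dist(\cdot,I)$. The sets $G_j$ increase with $j$, and $G_m\subset3I$. A point $t\in I_0$ lies in $G_j$ for all $j>n(t)$.

If $u\in G_j$, there is $t\in I_0$ with $n(t)<j$ and $|t-u|<2^j$. In particular $a_j(t)\le\sigma$. For any $u'\in\R$,
\[
S_jg(u')=\int_\R g(t-2^js)\,\check\phi\big(s+2^{-j}(u'-t)\big)\,ds,
\]
and this translate of $\check\phi$ is $O((1+2^{-j}|u'-t|)^6)$ times an element of $\mathcal W$. The same reasoning applies to $\Delta_j$. Thus
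\begin{equation}\label{growth}
|S_jg(u')|+|\Delta_jg(u')|\lesssim\sigma(1+2^{-j}|u'-u|)^6\qquad(u\in G_j,\ u'\in\R).
\end{equation}

Cutting $\Delta_jg$ off to $G_j$ produces errors near the level set $\{\tau=2^j\}$. To measure them, put
\[
d_j(u):=\dist(u,\{\tau=2^j\}),\qquad E_j:=(1+2^{-j}d_j)^{-2},\qquad E:=\sum_{j=0}^mE_j,
\]
with $E_j=0$ if the level set is empty.

\begin{lem}\label{lemComm}
We have $\|E\|_q\lesssim|I|^{1/q}$. Moreover, if $\zeta$ is a Schwartz function and $Z_j=\zeta(2^jD)$, then
\begin{equation}\label{comm}
\big|Z_j(\one_{G_j}\Delta_jg)-\one_{G_j}Z_j\Delta_jg\big|\lesssim_\zeta\sigma E_j\qquad\text{on }\R.
\end{equation}
\end{lem}

\begin{proof}
The sets $B_j:=\{2^{j-1}<\tau<2^{j+1}\}$, $0\le j\le m$, lie in $5I$, and no point belongs to more than two of them. Since $\tau$ is $1$-Lipschitz, $B_j$ contains the open $2^{j-1}$-neighbourhood of $\{\tau=2^j\}$. Hence
\[
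E_j(u)\lesssim\int_{B_j}2^{-j}(1+2^{-j}|u-u'|)^{-2}\,du'.
\]
Let $M$ be the Hardy--Littlewood maximal operator. For $w\ge0$ we get
\[
\int Ew\lesssim\sum_{j=0}^m\int_{B_j}Mw\le2\int_{5I}Mw\lesssim|I|^{1/q}\|w\|_{q'},
\]
and the first assertion follows by duality.

At a point $u$, the left side of \eqref{comm} is at most
\[
\int_\R|\check\zeta(s)|\,\big|\one_{G_j}(u-2^js)-\one_{G_j}(u)\big|\,|\Delta_jg(u-2^js)|\,ds.
\]
Where the integrand is nonzero, exactly one of the points $u$ and $u-2^js$ lies in $G_j$. Then $|\Delta_jg(u-2^js)|\lesssim\sigma(1+|s|)^6$ by \eqref{growth}. Also $\tau$ takes the value $2^j$ between the two points, so $|s|\ge2^{-j}d_j(u)$. The integral is therefore
\[
\lesssim_\zeta\sigma\int_{|s|\ge2^{-j}d_j(u)}(1+|s|)^{-3}\,ds=\sigma E_j(u).\qedhere
\]
\end{proof}

\noindent{\bf The function $h$.} Let $\tilde\psi$ be smooth, equal to $1$ on $\{1/2\le|\xi|\le5/2\}$, and supported in $\{1/3\le|\xi|\le3\}$. The operators $\tilde\Delta_j:=\tilde\psi(2^jD)$ satisfy
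\[
\tilde\Delta_j\Delta_j=\Delta_j,\qquad Q_i\tilde\Delta_j=0\ \text{ if }|i-j|>2,\qquad Q_i=\sum_{j:\,|j-i|\le2}Q_i\Delta_j.
\]
Define
\[
h:=\sum_{j=0}^m\tilde\Delta_j(\one_{G_j}\Delta_jg).
\]
By \eqref{comm} with $\zeta=\tilde\psi$,
\[
h=\sum_{j=0}^m\one_{G_j}\Delta_jg+O(\sigma E).
\]
The last sum vanishes outside $G_m\subset3I$. At a point $u\in G_m$ it telescopes to $S_ig(u)-S_{m+1}g(u)$, where $i\ge0$ is the least index with $u\in G_i$. This is $O(\sigma)$ by \eqref{growth}, since $u$ lies in both $G_i$ and $G_{m+1}$. By Lemma \ref{lemComm} we conclude that
\begin{equation}\label{hbound}
\|h\|_q\lesssim\sigma|I|^{1/q}.
\end{equation}

Now let $t\in I_0$ and $n(t)+3\le i\le m-2$. Every $j$ with $|j-i|\le2$ satisfies $n(t)<j\le m$, so $t\in G_j$. We apply \eqref{comm} with $Z_j=Q_i\tilde\Delta_j$, which involves only the five functions $\zeta(\xi)=\psi_0(2^{i-j}\xi)\tilde\psi(\xi)$. This gives
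\[
Q_ih(t)=\sum_{j:\,|j-i|\le2}Q_i\tilde\Delta_j(\one_{G_j}\Delta_jg)(t)=Q_ig(t)+O\Big(\sigma\sum_{j:\,|j-i|\le2}E_j(t)\Big).
\]
At most five other indices $i$ belong to $J(t)$, and for each of them $|Q_ig(t)|\lesssim a_i(t)\le\sigma$. Hence
\[
W(t)\lesssim V\big(Q_ih(t):i\in\Z\big)+\sigma+\sigma E(t)\qquad(t\in I).
\]
Estimate \eqref{oneD} now follows from \eqref{lep}, \eqref{hbound} and Lemma \ref{lemComm}. This completes the proof of Lemma \ref{lemTree}, and with it the proofs of Theorems \ref{thmMain} and \ref{thmGuo}.\qed

\end{document}
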